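\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\qc}{\mathcal{Q}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pn}{\mathbb{P}^n}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On smooth subvarieties of a projective variety.}
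\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

Let $X\subset\Pn$ be a smooth connected complex variety of dimension $m$ and codimension $k$. Hartshorne \cite{H} conjectured that $X$ is a complete intersection when $m>2k$. In codimension two, Ellia and Franco \cite{EF} showed that a given hypersurface carries at most finitely many families of counterexamples: for $n\geq 6$, a smooth divisor of an integral hypersurface of degree $s$ is a complete intersection once its degree exceeds a bound of order $s^4$. Ellia, Franco and Gruson \cite{EFG} lowered the order to $s^{2+2/(n-4)}$. Both arguments rest on the rank two bundle attached to $X$. In higher codimension, criteria such as those of \cite{BEL} require the degree of $X$, or of its equations, to be small with respect to $n$. The boundedness theorems of \cite{CD}, \cite{BCD} on a fixed ambient variety concern subvarieties which are not of general type, or have few pluricanonical forms.

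We extend the theorem of Ellia and Franco to arbitrary codimension. The hypersurface is replaced by \emph{any} integral variety $\Sigma\subset\Pn$, with no assumption on its equations or its singularities, and $X$ need not be a divisor of $\Sigma$.

For $X\subsetneq\Sigma$, let $\delta(X,\Sigma)$ be the least degree of a hypersurface containing $X$ but not $\Sigma$. If $X$ is a complete intersection and $\delta(X,\Sigma)>\deg\Sigma$, then $\Sigma$ is defined by some of the generators of the ideal of $X$, hence is smooth along $X$. So Hartshorne's conjecture predicts that $X$ can meet $\Sing(\Sigma)$ only if it satisfies a further equation of low degree. We prove a statement of this kind unconditionally.

\begin{theorem}\label{main}
For every $n$ there is a constant $C(n)$ with the following property. Let $\Sigma\subset\Pn$ be an integral variety of degree $s$. Let $X\subset\Sigma$ be a smooth variety of dimension $m$, of codimension $c\geq1$ in $\Sigma$ and of codimension $k$ in $\Pn$. Assume $2m-n\geq 2c$. If $X$ meets $\Sing(\Sigma)$, then
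$$\delta(X,\Sigma)\leq C(n)\,s^{1+\varepsilon},\qquad\text{where }\ \varepsilon=\frac{k+c}{2m-n-2c+1}.$$
\end{theorem}

The condition $2m-n\geq2c$ is optimal for $c=1$ and for $c=2$. The exponent tends to $1$ when $k$ is fixed and $m$ grows, and no exponent below $1$ is possible (Section \ref{ex}). If $\Sigma$ is a hypersurface the condition reads $m\geq 3k-2$. For $k=3$ this is exactly the range of Hartshorne's conjecture.

For divisors the condition is that of the Barth--Larsen theorem on Picard groups, which in high codimension is much weaker than Hartshorne's. We obtain:

\begin{theorem}\label{div}
Let $\Sigma\subset\Pn$ be an integral variety of degree $s$ with $\dim\Sigma\geq \frac n2+2$. Let $X\subset\Sigma$ be a smooth divisor of degree $d>C(n)s^{2+\varepsilon}$, with $\varepsilon$ as above. Then $\Sigma$ has only finitely many singular points and none of them is on $X$. Moreover $s$ divides $d$, and $X$ is cut out on the normalization of $\Sigma$ by a section of $\oc(d/s)$.
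\end{theorem}

\begin{corollary}\label{hilb}
Let $\Sigma\subset\Pn$ be an integral variety with $\dim\Sigma\geq\frac n2+2$.
\begin{enumerate}
\item If $\dim\Sing(\Sigma)\geq1$, the smooth divisors of $\Sigma$ form finitely many families.
\item If $\Sigma$ is normal, its smooth divisors are hypersurface sections, except for finitely many families.
\item If $\Sigma$ is a complete intersection, so are its smooth divisors, except for finitely many families.
\end{enumerate}
\end{corollary}

For arbitrary $c$, the singularities of $\Sigma$ along $X$ can be removed at bounded cost:

\begin{corollary}\label{hull}
Let $X\subset\Sigma\subset\Pn$ be as in Theorem \ref{main}, with $2m-n\geq2c$.
\begin{enumerate}
\item If $\dim\Sing(\Sigma)\geq c$, or if $s$ does not divide $\deg X$, then $\delta(X,\Sigma)\leq C(n)s^{1+\varepsilon}$.
\item There is an integral variety $\Sigma'$ with $X\subseteq\Sigma'\subseteq\Sigma$, smooth along $X$, whose degree is bounded in terms of $n$ and $s$.
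\end{enumerate}
\end{corollary}

These results fall short of Hartshorne's conjecture: when $c\geq2$ we do not prove that $X$ is a complete intersection in $\Sigma$. Also, in codimension two the bounds of \cite{EFG} are sharper than ours, and \cite{EF}, \cite{EFG} cover subcanonical threefolds in $\bP^5$, which we do not treat.

As in \cite{EP} and \cite{EFG}, the source of positivity is the global generation of $\nc(-1)$, where $\nc$ is the normal bundle of $X$. In the first section we combine it with an interpolation theorem of Chardin--Philippon and Walsh, and show that $c_c(\nc(-1))$ dominates the lower Chern classes when $\delta(X,\Sigma)$ is large. The second section contains the main step, which replaces the rank two bundle: the Gauss map of $\Sigma$ extends to a morphism on $X$. If it did not, the bidegrees of an exceptional divisor of its graph would have to grow faster than the polar varieties of $\Sigma$ allow. In the third section we pass from the tangent spaces to all the infinitesimal neighborhoods of $X$, and conclude with the connectedness theorem of Fulton and Hansen.

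\section{Reduction and the polar degrees.}

\begin{notations}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $n$. The hyperplane class is $H$. Throughout, $X\subset\Sigma$, $s$, $m$, $k$, $c$ are as in Theorem \ref{main}, with $2m-n\geq2c$. We put
$$d=\deg X,\qquad \delta=\delta(X,\Sigma),\qquad r=k-c=\operatorname{codim}\Sigma .$$
The bundle $\fc=\nc(-1)$ is the quotient of $\oc_X^{n+1}$ by the bundle $\widehat T$ of affine tangent spaces of $X$. We set $p_i=c_i(\fc)H^{m-i}/d$, so that $p_0=1$.

By the theorems of Barth and Larsen \cite{B}, \cite{L}, the restriction $H^j(\Pn,\bZ)\to H^j(X,\bZ)$ is an isomorphism for $j\leq 2m-n$. In particular $\operatorname{Pic}X=\bZ H$, and in cohomology
\begin{equation}\label{barth}
c_i(\fc)=p_iH^i\qquad (0\leq i\leq c).
\end{equation}
We use freely the fact that products of Schur classes of globally generated bundles are non-negative on effective cycles (\cite{F}, Example 12.1.7).
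\end{notations}

The first lemma is a form of the classical double point inequality.

\begin{lemma}\label{double}
We have $d=p_0+\dots+p_k$. Moreover $c_i(\fc)\cdot V\leq d\,H^i\cdot V$ for every effective cycle $V$ of dimension $i$ on $X$.
\end{lemma}

\begin{proof}
The equality is the self-intersection formula $c_k(\nc)=dH^k$. For the inequality we may take $V$ integral. The ruled join $J\subset\bP^{2n+1}$ of $V$ and $X$ has dimension $m+i+1$ and degree $d\deg V$. The linear forms $x_j-y_j$ cut out on $J$ a copy of $V$. Since $X$ is smooth, this copy is regularly embedded, with normal bundle $\widehat T(1)|_V$. On its blow-up, with exceptional divisor $E$, the class $H-E$ is base point free. Hence (\cite{F}, Proposition 4.4)
\begin{align*}
0\leq(H-E)^{m+i+1}&=d\deg V-\int_V(1+H)^{i-k}c(\nc)\\
&=d\deg V-\sum_{j\leq i}c_j(\fc)H^{i-j}\cdot V,
\end{align*}
and all the terms of the last sum are non-negative.
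\end{proof}

\begin{lemma}\label{polar}
Let $f_1,\dots,f_j$ be forms of degrees $a_1,\dots,a_j$ vanishing on $X$, with independent differentials at the general point of $X$. Then
$$p_{k-j+1}\leq(a_1+\dots+a_j)\,p_{k-j}.$$
\end{lemma}

\begin{proof}
The differentials give a generically surjective map $\varphi:\fc\to\bigoplus\oc_X(a_l-1)$. Take general sections $\sigma_0,\dots,\sigma_j$ of $\fc$. Let $P$ be the locus where they are dependent, and $P'\subset P$ the locus where $\sigma_1,\dots,\sigma_j$ are dependent. These loci are empty or generically reduced of the expected dimension, and represent $c_{k-j}(\fc)$ and $c_{k-j+1}(\fc)$.

The section $\det(\varphi\sigma_1,\dots,\varphi\sigma_j)$ of $\oc_X(\sum(a_l-1))$ vanishes on $P'$. It vanishes on no component of $P$. Indeed the variety of all $(x,\sigma_0,\dots,\sigma_j)$ such that the $\sigma_l(x)$ are dependent is irreducible, and the determinant is not identically zero on it (take $\sigma_0=0$). So for general sections its zero locus in $P$ has smaller dimension. We conclude by B\'ezout's theorem.
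\end{proof}

We need the following converse to B\'ezout's theorem, due to Chardin and Philippon \cite{CP}; see also Walsh \cite{W}, Section 5. \emph{An integral variety $V\subset\Pn$ of codimension $e$ is an irreducible component of the zero locus of $e$ forms $g_1,\dots,g_e$ with $\prod\deg g_j\lesssim\deg V$.} We check that the intersection can be taken generically transverse.

\begin{lemma}\label{interp}
Let $V\subset\Pn$ be integral of codimension $e$. There are forms $f_1,\dots,f_e$ vanishing on $V$, with independent differentials at its general point, such that $\prod\deg f_j\lesssim\deg V$.
\end{lemma}

\begin{proof}
Order the $g_j$ by increasing degree, and work in an affine chart meeting $V$. Let $A$ be the local ring of $\Pn$ along $V$, and $\ell$ the length of $A/(g_1,\dots,g_e)$. Since $\ell\deg V\leq\prod\deg g_j$, we have $\ell\lesssim1$.

We construct the $f_j$ successively, with $\deg f_j\lesssim\deg g_j$. Given $f_1,\dots,f_{j-1}$, the ring $B=A/(f_1,\dots,f_{j-1})$ is regular of dimension $e-j+1$, and its maximal ideal satisfies $\mathfrak m^{\ell}\subset(g_1,\dots,g_e)B$. If $g_1,\dots,g_j$ were all in $\mathfrak m^{\ell+1}$, Nakayama's lemma would give $\mathfrak m^\ell\subset(g_{j+1},\dots,g_e)B$, against Krull's theorem. So some $g_i$ with $i\leq j$ has order $\mu$ in $B$, with $1\leq\mu\leq\ell$.

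The derivations $h\mapsto\det\partial(f_1,\dots,f_{j-1},h)/\partial(x_{i_1},\dots,x_{i_j})$ span the tangent space of $\{f_1=\dots=f_{j-1}=0\}$ at the general point of $V$. They raise degrees by at most $\sum_{l<j}\deg f_l$. Applying $\mu-1$ suitable ones to $g_i$, we get a polynomial $f_j$ of order one in $B$, with $\deg f_j\lesssim\deg g_j$.
\end{proof}

\begin{notations}\label{assume}
Theorem \ref{main} is trivial if $r=0$. Until the end of Section \ref{formal} we assume
$$r\geq1\qquad\text{and}\qquad\delta>C(n)s^{1+\varepsilon},$$
with $C(n)$ as large as the arguments require. We have to show that $\Sigma$ is smooth along $X$.

Lemma \ref{interp}, applied to $\Sigma$, gives forms $h_1,\dots,h_r$ of degrees $a_1\leq\dots\leq a_r$, with $a_1\cdots a_r\lesssim s$. Put $a=\sum(a_l-1)$, so that $a\lesssim s$. Some maximal minor of their Jacobian matrix does not vanish on $\Sigma$. Its degree is $a<\delta$, so it does not vanish on $X$. Therefore the $dh_l$ are independent at the general point of $X$, and $X\not\subset\Sing(\Sigma)$.
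\end{notations}

\begin{lemma}\label{gap}
We have $d\lesssim s\,p_c$, and $p_{c-i}\lesssim\delta^{-i}p_c$ for $0\leq i\leq c$.
\end{lemma}

\begin{proof}
Let $\delta_1\leq\dots\leq\delta_k$ be the degrees of the forms given by Lemma \ref{interp} for $X$. The first $r+1$ of them cannot all vanish on $\Sigma$, so $\delta_{r+1}\geq\delta$. Put $\pi_i=\delta_k\delta_{k-1}\cdots\delta_{k-i+1}$ and $q_i=p_i/\pi_i$. Then $\pi_{c-i}\leq\delta^{-i}\pi_c$, and $q_i\leq kq_{i-1}$ by Lemma \ref{polar}. Hence $q_i\lesssim1$ for all $i$, and $q_i\lesssim q_c$ for $i\geq c$. By Lemma \ref{double},
$$\pi_k\lesssim d=\sum_i q_i\pi_i\lesssim(\delta^{-1}+q_c)\,\pi_k .$$
As $\delta$ is large, this forces $q_c\gtrsim1$. Thus $p_{c-i}\lesssim\pi_{c-i}\leq\delta^{-i}\pi_c\lesssim\delta^{-i}p_c$.

Now apply Lemma \ref{polar} to $h_1,\dots,h_j$, for each $j\leq r$. We get
$$p_{c+i}\lesssim a_ra_{r-1}\cdots a_{r-i+1}\,p_c\lesssim s\,p_c\qquad(1\leq i\leq r).$$
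Summing all the $p_i$ gives $d\lesssim s\,p_c$.
\end{proof}

\section{The Gauss map of $\Sigma$ along $X$.}

\begin{notations}
Let $\Gamma\subset\Pn\times\bP^M$ be the closure of the graph of the Gauss map of $\Sigma$, the Grassmannian being embedded in $\bP^M$ by Pl\"ucker coordinates. Let $\qc$ be the pull-back to $\Gamma$ of the universal quotient bundle, of rank $r$. Then $G=c_1(\qc)$ is the hyperplane class of $\bP^M$. The gradients of the $h_l$ define a map $\qc\to\bigoplus\oc(a_l-1)$ which is generically bijective. So $aH-G$ is effective on $\Gamma$. Since $G$ and $H$ are nef, it follows that
\begin{equation}\label{polsigma}
G^bH^{m+c-b}\cdot\Gamma\leq s\,a^b .
\end{equation}
Let $X'\subset\Gamma$ be the strict transform of $X$, and $\pi:X'\to X$ the projection. The tangent spaces of $\Sigma$ contain those of $X$, so we have on $X'$ an exact sequence of vector bundles
\begin{equation}\label{seq}
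0\to\kc\to\pi^*\fc\to\qc\to0,\qquad \operatorname{rank}\kc=c.
\end{equation}
\end{notations}

In this section we prove:

\begin{theorem}\label{gauss}
Under the assumptions of \ref{assume}, $\pi$ is an isomorphism.
\end{theorem}

\begin{lemma}\label{exc}
If $\pi$ is not an isomorphism, there is a prime divisor $D\subset X'$ whose image $Z=\pi(D)$ lies in $\Sing(\Sigma)$ and has dimension $z$, with $2m-n\leq z\leq m-2$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the torsion free quotient of $\nc^*$ which agrees with the conormal bundle of $X$ in $\Sigma$ outside $\Sing(\Sigma)$. The map $\pi^{-1}$ is regular exactly where $\mathcal C$ is locally free. Let $Z$ be a component of the complement; it lies in $\Sing(\Sigma)$.

By a theorem of Faltings (\cite{Fa}, see also \cite{EHU}), a torsion free module with $k$ generators over a regular local ring is free if it is free at all primes of height $\leq k$. Applied at the generic point of $Z$, this gives $\dim Z\geq m-k=2m-n$.

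Finally, $X$ is smooth. So by van der Waerden's purity theorem, the indeterminacy locus of $\pi^{-1}$ is the union of the images of the finitely many divisors contracted by $\pi$. One of these images is $Z$.
\end{proof}

\begin{notations}
Given such a $D$, let $b_0=m-1-z$ be the dimension of its general fibre over $Z$. We have $1\leq b_0\leq k-1$. Put
$$f=b_0+c,\qquad u_b=G^bH^{m-1-b}\cdot D\quad(0\leq b\leq m-1).$$
The $u_b$ are non-negative, $u_b=0$ for $b<b_0$, and $u_{b_0}>0$.
\end{notations}

The next lemma forces the sequence $u_b$ to grow at a rate of order $\delta$.

\begin{lemma}\label{lower}
There is a constant $C_1\geq1$, depending only on $n$, such that
$$u_b\leq C_1\Big(s\,u_{b-1}+\sum_{i=1}^c\delta^{-i}u_{b+i}\Big)\qquad\text{for }1\leq b\leq m-1-c.$$
\end{lemma}

\begin{proof}
Write $c(\qc)^{-1}=\sum(-1)^iS_i$, so that $S_1=G$. The class $S_i$ is a Schur class of $\qc$, and $G^i-S_i$ is a sum of Schur classes. Since $c_{c+1}(\kc)=0$, we deduce from \eqref{seq} and \eqref{barth} that
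$$p_cH^cG=\pi^*c_{c+1}(\fc)+\sum_{i=1}^c(-1)^{i+1}p_{c-i}H^{c-i}S_{i+1}.$$
Evaluate this on $G^{b-1}H^{m-1-c-b}\cdot D$, which is represented by an effective cycle of dimension $c+1$. Using Lemma \ref{double} for the first term on the right, we find
$$p_cu_b\leq d\,u_{b-1}+\sum_{i=1}^cp_{c-i}u_{b+i}.$$
Divide by $p_c$ and apply Lemma \ref{gap}.
\end{proof}

On the other hand, beyond $b=f$ the growth is controlled by $\Sigma$ alone.

\begin{lemma}\label{upper}
For $f<b\leq m-1$ we have $u_b\leq s\,a^b\,u_f$.
\end{lemma}

\begin{proof}
The inverse image of $Z$ in $\Gamma$ has dimension at most $m+c-1=z+f$. So there is a dense open set $Z^\circ\subset Z$ over which the fibres of $\Gamma$ have dimension $\leq f$, and those of $D$ have dimension $b_0$. Let $D^\circ$ be its inverse image in $D$.

Take general hyperplanes $L_1,\dots,L_b$ of $\bP^M$, and put
$$\Lambda_j=\Pn\times(L_1\cap\dots\cap L_j),\qquad Y_j=\pi(D\cap\Lambda_j).$$
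Let $P\subset\Pn$ be the image of $\Gamma\cap\Lambda_b$. Every component of $\Gamma\cap\Lambda_b$ meets the part of $\Gamma$ lying over the smooth locus of $\Sigma$. So $\deg P\leq s\,a^b$ by \eqref{polsigma}.

Two distinct points of a fibre of $\Gamma\to\Sigma$ have distinct images in $\bP^M$, hence impose two conditions on a hyperplane. We use this twice.

First, let $b_0<j\leq b$. The scheme $D\cap\Lambda_j$ is empty or generically reduced of pure dimension $m-1-j$, and all its components meet $D^\circ$. The pairs of distinct points of $D^\circ\cap\Lambda_j$ lying in a common fibre form a set of dimension at most $m-1+b_0-2j<m-1-j$. So $\pi$ is generically injective on $D\cap\Lambda_j$, and $Y_j$ has pure dimension $m-1-j$ and degree $u_j$. This applies to $j=f$ and to $j=b$.

Second, consider the pairs $(y,\gamma)\in D^\circ\times_\Sigma\Gamma$ with $y\in\Lambda_f$ and $\gamma\in\Lambda_b$. Those with $y=\gamma$ form a set of dimension $\leq m-1-b$. For those with $y\neq\gamma$ we impose $f+b$ conditions on a set of dimension $\leq m-1+f$, so the same bound holds. Therefore
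$$\dim(Y_f\cap P\cap Z^\circ)\leq m-1-b.$$

Now $Y_b\subset Y_f\cap P\subset Z$, and every component of $Y_b$ meets $Z^\circ$ and has dimension $m-1-b$. So the components of $Y_b$ are irreducible components of $Y_f\cap P$. B\'ezout's inequality (\cite{F}, Example 12.3.1) gives $u_b\leq u_f\deg P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Suppose that $\pi$ is not an isomorphism, and take $D$ as in Lemma \ref{exc}. Put
$$t=2m-n-2c+1\geq1,\qquad \lambda=\frac{\delta}{2cC_1}.$$
Since $f+1\leq k+c$, we have $s\,a^{f+t}\lesssim s^{t+k+c}=s^{t(1+\varepsilon)}$. So by \ref{assume} we may assume
$$\lambda>2C_1s,\qquad\lambda\geq a,\qquad\lambda^t>s\,a^{f+t}.$$
Choose $b$ such that $u_b/\lambda^b$ is maximal. The maximum is positive, so $b\geq b_0\geq1$. If $b\geq f+t$, then $s\,a^b<\lambda^{b-f}$, and Lemma \ref{upper} gives $u_b/\lambda^b<u_f/\lambda^f$, which is absurd. Hence, using $z\geq2m-n$,
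$$b\leq f+t-1=m-1-c-\big(z-(2m-n)\big)\leq m-1-c.$$
So Lemma \ref{lower} applies. Since $u_{b-1}\leq u_b/\lambda$ and $u_{b+i}\leq\lambda^iu_b$, it yields
$$1\leq \frac{C_1s}{\lambda}+C_1\sum_{i=1}^c\Big(\frac\lambda\delta\Big)^i<\frac12+\frac12,$$
a contradiction.
\end{proof}

\section{The infinitesimal neighborhoods of $X$ in $\Sigma$.}\label{formal}

Theorem \ref{gauss} still allows $\Sigma$ to have cusps, or several branches, at points of $X$. We now exclude both.

\begin{notations}
By Theorem \ref{gauss}, \eqref{seq} is a sequence of vector bundles on $X$. Put $\nc'=\kc(1)$ and $\nc''=\qc(1)$. We have $G=gH$ on $X$. The determinant of $\qc\to\bigoplus\oc_X(a_l-1)$ defines an effective divisor $\Delta_0\sim(a-g)H$; in particular $0\leq g\leq a$.

Let $\ic\subset\oc_{\Pn}$ be the ideal of $X$. Let $\ic^{(\nu)}\subset\oc_{\Pn}$ be the ideal of the functions whose restriction to $\Sigma$ vanishes to order $\geq\nu$ at the generic point of $X$. The $\oc_X$-module $\gc_\nu=\ic^{(\nu)}/\ic^{(\nu+1)}$ is torsion free, and $\gc_1=\nc'^*$. Multiplication gives a map
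$$\Sc_\nu:=\Sym^\nu\nc'^*\longrightarrow\gc_\nu .$$
It is bijective at the generic point of $X$, hence injective.
\end{notations}

The following variant, in rank $c$, of the positivity lemma of \cite{EFG} bounds $c_c$ in terms of $c_{c-1}$.

\begin{lemma}\label{pos}
Let $\ec$ be a globally generated bundle of rank $c$ on an integral variety $\Delta\subset\Pn$ of dimension $\geq c$. If $(\Sym^\nu\ec^*)(\mu)$ has a non-zero section, then
$$\big(\mu\,c_{c-1}(\ec)H-\nu\,c_c(\ec)\big)H^{\dim\Delta-c}\geq0.$$
\end{lemma}

\begin{proof}
Let $\rho:\bP\to\Delta$ be the bundle of lines in $\ec$. Put $\zeta=c_1(\oc_{\bP}(1))$ and $\rc=\rho^*\ec/\oc_\bP(-1)$. Then $\eta=c_{c-1}(\rc)=\sum_i\zeta^ic_{c-1-i}(\ec)$ satisfies $\zeta\eta=-c_c(\ec)$ and $\rho_*\eta=1$. It follows that $\rho_*(\eta^2)=c_{c-1}(\ec)$ and $\rho_*(\zeta\eta^2)=-c_c(\ec)$. The section defines an effective divisor of class $\nu\zeta+\mu H$ on $\bP$, and $\rc$ is globally generated. Hence $(\nu\zeta+\mu H)\,\eta^2H^{\dim\Delta-c}\geq0$.
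\end{proof}

\begin{lemma}\label{all}
We have $\Sc_\nu=\gc_\nu$ for every $\nu\geq1$.
\end{lemma}

\begin{proof}
Suppose not, and let $\nu\geq2$ be the least exception. Then $\ic^{(j)}=\ic^j+\ic^{(j+1)}$ for $j<\nu$, so $\ic^{(2)}=\ic^2+\ic^{(\nu)}$. Since $\ic^{(2)}/\ic^2=\nc''^*$, we can find locally $y_1,\dots,y_r\in\ic^{(\nu)}$ whose differentials form a basis of $\nc''^*$. We have
$$\ic^{(\nu)}=(y_1,\dots,y_r)+\ic^\nu .$$
Indeed the right hand side is contained in the left hand side, and the quotient of $\oc_{\Pn}$ by it is filtered by the bundles $\Sc_j$, $j<\nu$. So it has no embedded component, and the two ideals have the same colength at the generic point of $X$.

It follows that $\ic^{(\nu)}\cap\ic^2\subset\ic^\nu+\ic^{(\nu+1)}$. Hence the rule $dy\mapsto y$, for $y\in\ic^{(\nu)}$, defines a global surjection
$$\theta:\nc''^*\longrightarrow\gc_\nu/\Sc_\nu .$$
The equations of $\Sigma$ lie in $\ic^{(\nu+1)}$, so $\theta$ kills the $dh_l$. Therefore $\gc_\nu/\Sc_\nu$ is annihilated by the equation of $\Delta_0$, that is, $\gc_\nu\subset\Sc_\nu(\Delta_0)$.

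Let $\Delta_1\leq\Delta_0$ be a minimal effective divisor with $\gc_\nu\subset\Sc_\nu(\Delta_1)$. It is not zero; let $\Delta$ be one of its prime components. By minimality, $\theta$ induces a non-zero map
$$\nc''^*|_\Delta\longrightarrow\Sc_\nu(\Delta_1)|_\Delta .$$
The bundle $\nc''^*(g+1)=\bigwedge^{r-1}\qc$ is globally generated. So is $\ec=\kc(g)$, which is a quotient of $\bigwedge^{r+1}\fc$. Since $\nc'^*=\ec^*(g-1)$, and $\Delta_1\sim jH$ with $j\leq a-g$, we obtain a non-zero section of $(\Sym^\nu\ec^*)(\mu)|_\Delta$ with
$$\mu=\nu(g-1)+j+g+1\leq2\nu a .$$
Write $c_i(\ec)=e_iH^i$ for $i\leq c$. Lemma \ref{pos} gives
\begin{equation}\label{ee}
e_c\leq 2a\,e_{c-1}.
\end{equation}

On the other hand $c(\kc)=c(\fc)\sum(-1)^lS_l$. For $l\leq c$, the class $S_l$ is a multiple of $H^l$ with coefficient between $0$ and $g^l\lesssim s^l$. Hence
$$|e_i-p_i|\lesssim\sum_{l=1}^is^lp_{i-l}\qquad(i\leq c).$$
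As $\delta/s$ is large, Lemma \ref{gap} gives $e_c\geq p_c/2>0$ and $e_{c-1}\lesssim p_c/\delta$. Then \eqref{ee} implies $\delta\lesssim s$, contrary to \ref{assume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the assumptions of \ref{assume}. Let $x\in X$, and let $\widehat\oc$ be the complete local ring of $\Pn$ at $x$. Choose functions $w_1,\dots,w_m$ inducing coordinates on $X$ at $x$, and $\xi_1,\dots,\xi_c\in\ic_x$ inducing a basis of $\nc'^*$. By Lemma \ref{all}, the map
$$\bC[[w,\xi]]/(\xi)^\nu\longrightarrow\widehat\oc/\ic^{(\nu)}\widehat\oc$$
is bijective for every $\nu$. Passing to the limit we get a surjection $\widehat\oc_{\Sigma,x}\to\bC[[w,\xi]]$, which maps the ideal of $X$ onto $(\xi)$. In other words, $\Sigma$ has at $x$ a smooth branch containing the germ of $X$.

Let $\psi:\widetilde\Sigma\to\Sigma$ be the normalization. The strict transform $\widetilde X$ of $X$ is the only $m$-dimensional component of $\psi^{-1}(X)$, and it maps isomorphically onto $X$. The branch found above corresponds to a point $\tilde x$ over $x$, at which $\psi^{-1}(X)$ is smooth of dimension $m$. So $\tilde x$ lies on $\widetilde X$, and on no other component of $\psi^{-1}(X)$. As $x$ is arbitrary, $\widetilde X$ is a connected component of $\psi^{-1}(X)$.

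The map $X\times\widetilde\Sigma\to\Pn\times\Pn$ is finite, and its source is irreducible of dimension $2m+c>n$. By the theorem of Fulton and Hansen \cite{FH}, the inverse image of the diagonal is connected. This inverse image is $\psi^{-1}(X)$, hence $\psi^{-1}(X)=\widetilde X$. Thus $\Sigma$ has only one branch at each point of $X$, and this branch is smooth. So $X\cap\Sing(\Sigma)=\emptyset$.
\end{proof}

\section{Proofs of \ref{div}, \ref{hilb} and \ref{hull}.}

We first describe what happens when $X$ avoids the singular locus. The argument follows Hartshorne's proof of Barth's theorem by means of the hard Lefschetz theorem \cite{H}.

\begin{lemma}\label{smooth}
Assume $2m-n\geq2c$ and $X\cap\Sing(\Sigma)=\emptyset$. Then $s$ divides $d$, and
$$X\cdot V=\frac ds\deg V$$
for every subvariety $V\subset\Sigma$ of dimension $c$. In particular $\dim\Sing(\Sigma)\leq c-1$.
\end{lemma}

\begin{proof}
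Let $\nc'$ be the normal bundle of $X$ in $\Sigma$, and $\nc''=\nc/\nc'$. Restricting the class of $\Sigma$ to $X$ gives $c_r(\nc'')=sH^r$. By Barth--Larsen, $c_c(\nc')=\alpha H^c$ with $\alpha\in\bZ$. Since $c_k(\nc)=dH^k$, we get $d=\alpha s$.

As $\Sigma$ is a manifold near $X$, the subvariety $X$ has a class $\xi\in H^{2c}(\Sigma,\bQ)$, supported on $X$; by definition $X\cdot V=\langle\xi,[V]\rangle$. The Thom class of $X$ in $\Pn$ restricts on $\Sigma$ to the Thom class of $X$ in $\Sigma$ multiplied by $c_r(\nc'')$. So $dH^k=sH^r\xi$ on $\Sigma$.

The class $[V]$ lifts to the rational intersection homology of $\Sigma$ \cite{BBFGK}. There the hard Lefschetz theorem holds \cite{BBD}, so that $H^{m-c}:IH_{2m}(\Sigma)\to IH_{2c}(\Sigma)$ is bijective. Since $r\leq m-c$, we can write $[V]=H^r\cap\beta$ with $\beta\in H_{2k}(\Sigma,\bQ)$. Then
$$\langle\xi,[V]\rangle=\langle H^r\xi,\beta\rangle=\alpha\langle H^k,\beta\rangle=\alpha\deg V .$$
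In particular $X$ meets every such $V$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Here $c=1$ and $2m-n\geq2$. Since $d\leq s\delta$, Theorem \ref{main} shows that $X\cap\Sing(\Sigma)=\emptyset$. By Lemma \ref{smooth}, $\Sing(\Sigma)$ is finite, $d=\alpha s$, and the Cartier divisor $X$ is numerically equivalent to $\alpha H$.

On the normalization $\widetilde\Sigma$ put $\mathcal M=\oc(X-\alpha H)$. This bundle is trivial on $X$, because $\operatorname{Pic}X=\bZ H$. We have $H^1(\mathcal M(-jX))=0$ for large $j$, by the lemma of Enriques--Severi--Zariski, and $H^1(\oc_X(-j\alpha))=0$ for $j\geq1$, by Kodaira's theorem. By descending induction $H^1(\mathcal M(-X))=0$. So the trivializing section of $\mathcal M|_X$ lifts to $\widetilde\Sigma$. Being numerically trivial, $\mathcal M$ is then trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilb}]
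Smooth varieties of bounded degree in $\Pn$ form finitely many families \cite{K}, so we may assume that $d$ is large and apply Theorem \ref{div}. This gives (1) at once. For (2), all the sections of $\oc_\Sigma(\alpha)$ come from $\Pn$ when $\alpha$ is large. In (3), either (1) applies, or $\Sigma$ is a complete intersection with isolated singularities, hence is normal, and (2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hull}]
In (1), Lemma \ref{smooth} shows that $X$ meets $\Sing(\Sigma)$, and Theorem \ref{main} applies. For (2), if $\Sigma$ is not smooth along $X$, replace it by a component through $X$ of a hypersurface section of degree $\delta$ containing $X$. The new variety has degree at most $C(n)s^{2+\varepsilon}$, and $c$ has dropped by one. The process stops at the latest when $c=0$.
\end{proof}

\section{Examples.}\label{ex}

The first two examples have $2m-n=2c-1$ and $s=2$, and $\delta$ is arbitrarily large.

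\begin{example}
Let $c=1$ and $n=5$. Let $X$ be defined by the $2\times2$ minors of
$$\begin{pmatrix}x_0&x_1&f_1\\x_2&x_3&f_2\end{pmatrix},$$
where $f_1,f_2$ are general forms of degree $t$. It lies on the quadric $\Sigma=\{x_0x_3=x_1x_2\}$ and contains the line $\Sing(\Sigma)$. On this line $f_1$ and $f_2$ have no common zero, so the other two minors have independent differentials. Elsewhere $X$ is smooth by Bertini's theorem. Thus $X$ is a smooth threefold. The minors generate its ideal, so $\delta(X,\Sigma)=t+1$.
\end{example}

\begin{example}
Let $c=2$ and $n=9$. Regard six of the coordinates as an element $x\in\bigwedge^2\bC^4$, and let $v$ be a vector of four general forms of degree $t$. Put
$$\Sigma=\{x\wedge x=0\},\qquad X=\{x\wedge x=0,\ x\wedge v=0\}.$$
The variety $X$ contains $\Sing(\Sigma)=\{x=0\}\simeq\bP^3$. There $v$ does not vanish, so $dx\wedge v$ has rank three. Elsewhere $X$ is the zero locus in $\Sigma$ of a general section of a globally generated bundle of rank two. Thus $X$ is a smooth sixfold. Its five equations are the Pfaffians of a skew-symmetric $5\times5$ matrix, so they generate its ideal, and $\delta(X,\Sigma)=t+1$.
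\end{example}

\begin{remark}
Let $X$ be a smooth complete intersection of $k\geq2$ forms $f_j$ of degree $s-1$. Let $\Sigma=\{l_1f_1+l_2f_2=0\}$, with $l_1,l_2$ general linear forms. Then $\Sigma$ is singular along $X\cap\{l_1=l_2=0\}$, and $\delta(X,\Sigma)=s-1$. So the exponent in Theorem \ref{main} cannot be less than $1$. For $c\geq3$ we do not know whether the condition $2m-n\geq2c$ can be weakened.
\end{remark}

\end{document}
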